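\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbf E}
\renewcommand\P{\mathbf P}
\newcommand\one{\mathbf 1}
\newcommand\G{\mathcal G}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\vt{\vartheta}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\Tr{\operatorname{Tr}}

\title[A Short Proof of Convergence to Stochastic Semigroups]
{A Short Proof of the Convergence of Random Tridiagonal Matrices to Stochastic Semigroups}
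\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gaudreau Lamarre's theorem that high powers of random
tridiagonal matrices, symmetric or not, converge to the semigroup of a
Schr\"odinger operator with white noise potential. The original proof relies on
strong couplings of random walks and their local times. Ours uses Donsker's
theorem, the local limit theorem, and a discrete Tanaka formula, and it treats the
Dirichlet and Robin boundary conditions together.

We show that the rescaled matrix entries converge in every $L^p$ under an
integrable bound. This yields the convergence of inner products and traces, in
distribution and in moments. In particular, we obtain the convergence of traces
for the Robin boundary condition, which Gaudreau Lamarre stated as a conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tridiagonal Matrices at the Edge}

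This paper concerns the continuum limit of a large random tridiagonal matrix near
the edge of its spectrum. The basic examples are the $\beta$-ensembles of Dumitriu
and Edelman \cite{DE}. Edelman and Sutton \cite{ES} predicted, and Ram\'irez,
Rider, and Vir\'ag \cite{RRV} proved, that their extreme eigenvalues converge to
those of the {\bf stochastic Airy operator}, a Schr\"odinger operator on
$\R_+=[0,\infty)$ whose potential is a linear function plus a white noise.
Bloemendal and Vir\'ag \cite{BV} showed that a critical rank-one perturbation
changes the boundary condition from Dirichlet to Robin. For recent work on
convergence at the level of resolvents, see \cite{Kwak}.

\subsection{The Semigroup Method}

Gorin and Shkolnikov \cite{GS} approached the same limit through high powers of
the matrix. An entry of such a power is a weighted sum over lattice paths, and they
proved that these sums converge to a Feynman-Kac formula involving Brownian local
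time. Gaudreau Lamarre and Shkolnikov \cite{GLS} extended this to rank-one
perturbations.

Gaudreau Lamarre \cite{GL} then found a normalization under which the paths are
those of a lazy random walk. This led to limit theorems
(\cite[Theorems 2.20 and 2.21]{GL}) for a much larger class of matrices, including
$\beta$-Laguerre and non-symmetric models. Their proofs rest on strong invariance
principles, with rates, for random walks and their occupation measures. No such
principle was available for the reflected bridge, and so the convergence of traces
in the Robin case was left open (\cite[Conjecture 2.23]{GL}).

\subsection{Overview of Main Results}

We prove both theorems of \cite{GL}, together with the conjecture, under slightly
weaker hypotheses (Theorem \ref{thm:main}). All three follow from one statement on
the convergence of kernels (Theorem \ref{thm:kernel}). The proof is shorter for
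three reasons.

First, we unfold the half-line about the point $-1/2$. The boundary condition
becomes the weight of a single edge of $\Z$, so the same walk serves in both cases.

Second, the noise acts on a function through its $L^2$ norm. Hence the occupation
measures only need to converge in $L^2$, with no rate. This follows from Donsker's
theorem and a discrete Tanaka formula. The same formula, together with Jensen's
inequality, gives the exponential moments that we need.

Third, we couple the noise with its limit at the outset and prove convergence in
every $L^p$. Convergence in distribution and in moments then come together.

Several ingredients are borrowed. The lazy walk representation, and the separate
treatment of near and far starting points in the moment bound, come from \cite{GL}.
The moment generating function estimate in Lemma \ref{lem:entry} is a variant of
\cite[(4.25)]{GS}. Obtaining the limit of a random walk in random scenery from
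Donsker's theorem and a second moment bound on local time increments goes back to
Kesten and Spitzer \cite{KS}. Reflection about $-1/2$ is the classical method of
images; see \cite[Section 4.1]{CS} for its use with discrete Robin heat kernels.
Cutting a bridge in half, and applying Jensen's inequality to self-intersection
local times, are standard devices; see \cite{Chen} for the general theory of such
local times. No result of \cite{GL,GLS,GS} is used in the proofs.

\subsection{Organization}

Section \ref{sec:setup} defines the models and states the results. Section
\ref{sec:paths} gives the path representation and compares our argument with the
earlier one. Section \ref{sec:occupation} contains the estimates on occupation
measures. The two parts of Theorem \ref{thm:kernel} are proved in Sections
\ref{sec:bound} and \ref{sec:limit}, and Theorem \ref{thm:main} is deduced in
Section \ref{sec:main}.

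\section{Setup and Main Results}\label{sec:setup}

\subsection{Random Matrix Models}

Let $m=m_n>0$ and $w_n\in\R$ be deterministic sequences.

\begin{assumption}[Scaling]\label{as:scale}
We have $m_n\asymp n^{\mathfrak d}$ for some $0<\mathfrak d<1/2$. Moreover, either
$w_n=0$ for all $n$ (the {\bf Dirichlet case}), or $m_n(1-w_n)\to w\in\R$ (the
{\bf Robin case}).
\end{assumption}

Matrices are indexed by $\{0,\ldots,n\}$. Let $\Delta_n$ be the tridiagonal matrix
with $m^2$ above and below the diagonal and $-2m^2$ on it, except that
$\Delta_n(0,0)=(w_n-2)m^2$. Let $Q_n$ be a real random tridiagonal matrix, with
\[Q_n(a,a)=D_n(a),\qquad Q_n(a,a+1)=U_n(a),\qquad Q_n(a+1,a)=L_n(a).\]
For each diagonal $E\in\{D,U,L\}$ we write $E_n(a)=V_n^E(a)+\xi_n^E(a)$, where the
potential $V_n^E$ is deterministic and the noise $\xi_n^E$ is random. In matrix
form, $Q_n=V_n+\xi_n$. Conditions on $E_n(a)$ refer only to those $a$ for which
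this entry exists.

\begin{definition}[Matrix Kernels]
For $t>0$ and $\vt=\lfloor 3m^2t/2\rfloor$, set
\[M_n:=I-\frac{-\Delta_n+Q_n}{3m^2},\qquad K_n(t):=M_n^{\vt},\qquad
K_n(t;x,y):=m\,M_n^\vt\big(\lfloor mx\rfloor,\lfloor my\rfloor\big)\]
for $x,y\geq0$, where the kernel is zero if an index exceeds $n$.
\end{definition}

Thus $K_n(t)$ is the matrix $\hat K_n(t)$ of \cite{GL} in the Dirichlet case, and
$\hat K_n^w(t)$ in the Robin case. The inner product used there and the trace are
\begin{equation}\label{eq:functionals}
\langle f,K_n(t)g\rangle=\iint_{\R_+^2}f(x)K_n(t;x,y)g(y)\dd x\dd y,\qquad
\Tr K_n(t)=\int_{\R_+}K_n(t;x,x)\dd x.
\end{equation}

\subsection{Continuum Limit}

\begin{notation}
Let $\G_t(x):=e^{-x^2/2t}/\sqrt{2\pi t}$. We write $\E_t^{x,y}$ for the expectation
over a Brownian bridge $B$ from $x$ to $y$ of duration $t$, and $z\mapsto L_t^z(B)$
for the continuous density of its occupation measure. The corresponding density for
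$|B|$ is $L_t^z(|B|)=L_t^z(B)+L_t^{-z}(B)$, $z\geq0$.

Given a continuous function $V\geq0$ and a Brownian motion $W$ independent of $B$,
we set $\langle f,Q'\rangle:=\int_0^\infty fV\dd z+\int_0^\infty f\dd W$ for
compactly supported, piecewise continuous $f$. As in \cite{GL,GL2}, the last
integral is a jointly measurable (pathwise) version of the Wiener integral. By
Fubini's theorem, the choice of version does not affect any statement below.
\end{notation}

\begin{definition}[Limit Kernels]\label{def:limit}
Let $K(t)$ be the integral operator on $L^2(\R_+)$ with kernel
\[K(t;x,y):=\sum_{\pm}\G_t(x\mp y)\,\E_t^{x,\pm y}[\Phi(B)],\qquad
\Phi(B):=\chi(B)\,e^{-\langle L_t(|B|),Q'\rangle},\]
where $\chi(B):=\one_{\{\min B>0\}}$ in the Dirichlet case and
$\chi(B):=e^{-wL_t^0(B)}$ in the Robin case.
\end{definition}

\begin{remark}
These are the kernels of \cite[Definition 2.7]{GL}. In the Dirichlet case, the term
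with endpoint $-y$ vanishes. In the Robin case, the reflected Brownian bridge from
$x$ to $y$ is the absolute value of a mixture of the bridges to $\pm y$, with
weights proportional to $\G_t(x\mp y)$, and its boundary local time
$\lim_{\eps\to0}\frac1{2\eps}\int_0^t\one_{\{|B(s)|<\eps\}}\dd s$ equals
$L_t^0(B)$. It is shown in \cite{GL2} that $K(t)$ is the semigroup of
$-\frac12\frac{\mathrm d^2}{\mathrm dx^2}+V+W'$, but we do not use this.
\end{remark}

\subsection{Technical Assumptions}

The inequalities below are required for large $n$ only.

\begin{assumption}[Potential]\label{as:potential}
For each $E$, we have $0\leq V_n^E(a)\leq2m^2$, and $V_n^E(\lfloor mx\rfloor)$
converges locally uniformly to a continuous function $V^E(x)$. We set
$V:=\frac12(V^D+V^U+V^L)$.
\end{assumption}

\begin{assumption}[Growth]\label{as:growth}
For some $E$, and for every $\rho>0$, there is a constant $c_\rho$ with
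\begin{equation}\label{eq:log}
\rho\log(1+a/m)-c_\rho\leq V_n^E(a)\leq m^2\qquad\text{for all }a.
\end{equation}
For some, possibly different, $E$, there are $\kappa>0$ and $\alpha$ with
$\alpha(1-\mathfrak d)>\mathfrak d/2$ such that
\begin{equation}\label{eq:poly}
\kappa(a/m)^\alpha\leq V_n^E(a)\leq m^2\qquad\text{for }a\geq n/4.
\end{equation}
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
For each fixed $E$, the variables $(\xi_n^E(a))_a$ are independent. Different
diagonals may depend on each other in any way. There is a constant $C$ such that
\begin{equation}\label{eq:noise}
|\E\xi_n^E(a)|\leq C\quad(a\leq3n/4),\qquad
\|\xi_n^E(a)\|_q\leq Cm^{1/2}q^{2/3}\quad(\text{all }a\text{ and }q\in\mathbb N).
\end{equation}
\end{assumption}

\begin{assumption}[Noise Convergence]\label{as:conv}
The three processes $W_n^E(x):=m^{-1}\sum_{a\leq mx}\xi_n^E(a)$ converge jointly in
distribution, in the Skorokhod topology, to Brownian motions $W^E$. The process
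$W:=\frac12(W^D+W^U+W^L)$ is a Brownian motion with some variance $\sigma^2>0$.
\end{assumption}

\begin{remark}\label{rem:compare}
The hypotheses of \cite[Theorems 2.20 and 2.21]{GL} imply ours. There,
\eqref{eq:poly} is assumed for all $a\geq Cn^{1-\eps}$, the means are
$o(m_{n-a}^{-1/2})$ as $n-a\to\infty$, and the exponent $2/3$ in \eqref{eq:noise}
is replaced by a smaller one. Four further conditions of \cite{GL} are not needed:
that $\mathfrak d>1/13$, that $V_n^E(a)=o(m^2)$ for $a=o(n)$, that weighted sums of
the noise converge to stochastic integrals, and that $D_n(0)/m^{1/2}$ is
sub-Gaussian.
\end{remark}

\subsection{Main Theorems}

Assumptions \ref{as:scale} and \ref{as:potential}--\ref{as:conv} are in force from
now on, and every statement covers both boundary conditions.

\begin{theorem}\label{thm:main}
Let $t_1,\ldots,t_\ell>0$, and let $f_i,g_i:\R_+\to\R$ be bounded and measurable.
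Each $K(t_i)$ is almost surely trace class, and
\[\big(\langle f_i,K_n(t_i)g_i\rangle,\ \Tr K_n(t_i)\big)_{1\leq i\leq\ell}
\longrightarrow
\big(\langle f_i,K(t_i)g_i\rangle,\ \Tr K(t_i)\big)_{1\leq i\leq\ell}\]
in joint distribution and in mixed moments.
\end{theorem}

By Remark \ref{rem:compare}, this contains Theorems 2.20 and 2.21 and Conjecture
2.23 of \cite{GL}.

The process $W_n^E$ determines $\xi_n^E$, and its limit is continuous. By
Skorokhod's representation theorem, we may and do realize all the $Q_n$ on one
probability space, in such a way that
\begin{equation}\label{eq:coupling}
W_n^E\to W^E\quad\text{locally uniformly, almost surely, for }E=D,U,L.
\end{equation}

\begin{theorem}\label{thm:kernel}
Let $t>0$ and $p\geq1$. In the definition of $K_n(t)$, allow $\vt=\vt_n$ to be any
sequence of integers with $\vt/m^2\to3t/2$.
\begin{enumerate}
\item There is a constant $C$ such that, for all large $n$ and all $x,y\geq0$,
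\[\|K_n(t;x,y)\|_p\leq C(1+x)^{-2}(1+y)^{-2}.\]
\item For all $x,y>0$, we have $\|K_n(t;x,y)-K(t;x,y)\|_p\to0$.
\end{enumerate}
\end{theorem}

\begin{notation}
Below, $\vt$ is always a sequence as in Theorem \ref{thm:kernel}, and $n$ is large.
The constants $c,C>0$ may change from line to line. They, and the threshold for
$n$, may depend on fixed parameters such as $t$ and $p$, but not on lattice sites.
The norm $\|\cdot\|_p$ is taken over all the randomness present.
\end{notation}

\section{From Matrices to Walks on the Whole Line}\label{sec:paths}

\subsection{Unfolding the Boundary}

\begin{definition}
Let $S=(S(u))_{0\leq u\leq\vt}$ be the walk on $\Z$ with independent increments
uniform on $\{-1,0,1\}$. We write $\P^a$ and $\E^a$ for probability and expectation
over $S$ alone, with $S(0)=a$, and $\E_Q$ for the expectation over the matrix alone.
An {\bf edge} is an ordered pair $(b,b')\in\Z^2$ with $|b-b'|\leq1$. The
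{\bf occupation measures} are
\[\La(b,b'):=\#\{u<\vt:S(u)=b,\ S(u+1)=b'\},\qquad \La(b):=\#\{u<\vt:S(u)=b\}.\]
\end{definition}

We fold $\Z$ about $-1/2$ by setting $\bar b:=\max\{b,-1-b\}$. Give the edges
$(0,-1)$ and $(-1,0)$ the weight $w_n$. Give any other edge $(b,b')$ the weight
$1-Q_n(\bar b,\bar b')/m^2$ if $\bar b,\bar b'\leq n$, and the weight $0$
otherwise. Let $F_n(S)$ be the product of the weights of the steps of $S$. With the
convention $0^0=1$,
\begin{equation}\label{eq:F}
F_n(S)=\one_{\{\max\bar S\leq n\}}\;w_n^{N}\prod_e\Big(1-\frac{Q_n(e)}{m^2}\Big)^{k(e)},
\end{equation}
where $e$ runs over the edges within $\{0,\ldots,n\}$, and
\begin{equation}\label{eq:k}
N:=\La(0,-1)+\La(-1,0),\qquad k(b,b'):=\La(b,b')+\La(-1-b,-1-b').
\end{equation}

\begin{lemma}\label{lem:paths}
For $0\leq a,b\leq n$, we have
$M_n^\vt(a,b)=\E^a\big[F_n(S);\,S(\vt)\in\{b,-1-b\}\big]$.
\end{lemma}

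\begin{proof}
For every edge $(a,b)$ within $\{0,\ldots,n\}$,
\[3M_n(a,b)=1-Q_n(a,b)/m^2+w_n\one_{\{a=b=0\}}.\]
If $\bar j=a$, this is the total weight of the edges from $j$ to $\{b,-1-b\}$.
Indeed, there is exactly one such edge unless $a=b=0$. In that case there are two,
with weights $1-D_n(0)/m^2$ and $w_n$. The claim follows by induction on $\vt$.
\end{proof}

\subsection{Bridges}

Besides Donsker's theorem, we use two classical facts about $S$. The local limit
theorem (e.g., \cite[Chapter 2]{LL}) states that
\begin{equation}\label{eq:llt}
\sup_{a,b\in\Z}\big|m\P^a[S(\vt)=b]-\G_t\big((b-a)/m\big)\big|\to0.
\end{equation}
The Azuma-Hoeffding inequality states that a martingale $\mathcal M$, started at
zero and with increments bounded by one, satisfies
$\P[\max_{u\leq\vt}\mathcal M(u)\geq y]\leq e^{-y^2/2\vt}$ for $y\geq0$.

Let $\vt_1:=\lfloor\vt/2\rfloor$ and $\vt_2:=\vt-\vt_1$. We cut $S$ into its first
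half $S':=(S(u))_{u\leq\vt_1}$ and its reversed second half
$S'':=(S(\vt-u))_{u\leq\vt_2}$. For any functional $G\geq0$ of paths of the
appropriate length,
\begin{equation}\label{eq:half}
m\E^a[G(S');\,S(\vt)=b]\leq C\,\E^a[G],\qquad
m\E^a[G(S'');\,S(\vt)=b]\leq C\,\E^b[G].
\end{equation}
The first bound follows from the Markov property at time $\vt_1$ and
\eqref{eq:llt}. The second follows in the same way after reversing time, since all
paths from $a$ to $b$ and from $b$ to $a$ have probability $3^{-\vt}$. Note that
$\vt_1$ and $\vt_2$ are admissible sequences for the time $t/2$.

\subsection{A Brief Comparison with the Earlier Proof}

In \cite{GL}, the Robin case is represented by a Markov chain on the half-line,
which is related to $S$ by the Skorokhod map and by a random time change. That
chain is simply $\bar S$, so its bridges are mixtures of two folded bridges of $S$.
This is why traces cause no extra difficulty here. Proposition \ref{prop:bridge}
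below replaces the strong couplings of \cite[Sections 5 and 6]{GL}. Lemma
\ref{lem:occupation}-(3) replaces the quantile transform and the path
transformation of \cite[Section 7.3]{GL}. The truncation and stochastic domination
argument of \cite[Section 7.2]{GL} is not needed.

\section{Occupation Measures}\label{sec:occupation}

\subsection{Estimates for the Free Walk}

Let $\psi(\la):=\la^2+\la^3$.

\begin{lemma}\label{lem:occupation}
The following bounds hold uniformly in the starting point $a$.
\begin{enumerate}
\item $\P^a[\La(b)\geq my]\leq4e^{-cy^2}$ for all $b\in\Z$ and $y\geq0$.
\item $\E^a\big[(\La(b,b')-\La(j,j'))^2\big]\leq Cm(1+|b-j|)$ for all edges
$(b,b')$ and $(j,j')$.
\item For each fixed $A>0$, we have
$\E^a\exp\big(A\sum_{b\in\Z}\psi(m^{-3/2}\La(b))\big)\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increment $|S(u+1)-b|-|S(u)-b|$ has conditional mean
$\frac23\one_{\{S(u)=b\}}$. This gives the discrete Tanaka formula
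\begin{equation}\label{eq:tanaka}
\tfrac23\La(b)=|S(\vt)-b|-|S(0)-b|-\mathcal M_b(\vt),
\end{equation}
where $\mathcal M_b$ is a martingale started at zero. Its increments are bounded by
one, and they equal $\operatorname{sgn}(S(u)-b)(S(u+1)-S(u))$ when $S(u)\neq b$.

(1) By \eqref{eq:tanaka}, $\frac23\La(b)\leq|S(\vt)-S(0)|+|\mathcal M_b(\vt)|$.
Apply the Azuma-Hoeffding inequality to both terms.

(2) By (1), we may assume that $b\leq j\leq b+m$. The increments of
$\mathcal M_b-\mathcal M_j$ are bounded by two and vanish unless
$b\leq S(u)\leq j$. Hence, by (1),
\[\E^a\big[(\mathcal M_b(\vt)-\mathcal M_j(\vt))^2\big]
\leq4\sum_{i=b}^j\E^a[\La(i)]\leq Cm(1+j-b).\]
The other terms in \eqref{eq:tanaka} change by at most $2(j-b)$ when $b$ is
replaced by $j$, and $(j-b)^2\leq m(j-b)$. So the stated bound holds for
$\La(b)-\La(j)$. Finally, $\La(b,b')-\frac13\La(b)$ is the terminal value of a
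martingale whose increments are bounded by one and vanish unless $S(u)=b$. Its
second moment is therefore at most $Cm$, and likewise for $(j,j')$.

(3) Let $Y_u:=\La(S(u))/m$ for $u<\vt$. Each site $b$ occurs $\La(b)$ times along
the path, so
\[\sum_b\psi\big(m^{-3/2}\La(b)\big)=\frac1{m^2}\sum_{u<\vt}\big(Y_u+m^{-1/2}Y_u^2\big).\]
Since $\vt\leq Cm^2$, Jensen's inequality for the average over $u$ bounds the
expectation in (3) by
\begin{equation}\label{eq:jensen}
\max_{u<\vt}\E^a\exp\big(C(Y_u+m^{-1/2}Y_u^2)\big).
\end{equation}
Split the visits to $S(u)$ into those made up to time $u$ and those made from time
$u$ on. The processes $S(u-\cdot)-S(u)$ and $S(u+\cdot)-S(u)$ are lazy walks from
zero, so each count is stochastically dominated by $\La(0)$ under $\P^0$. Thus (1)
gives $\P^a[Y_u\geq y]\leq8e^{-cy^2}$. As $m^{-1/2}\to0$, \eqref{eq:jensen} is
bounded for large $n$.
\end{proof}

\subsection{Convergence for Bridges}

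\begin{proposition}\label{prop:bridge}
Let $a_n/m\to x$ and $b_n/m\to y$ in $\R$, and let $S_n$ be the walk from $a_n$
conditioned on $S_n(\vt)=b_n$. One can couple the $S_n$ with a Brownian bridge $B$
from $x$ to $y$ so that the following hold.
\begin{enumerate}
\item $B_n(s):=S_n(\lfloor\vt s/t\rfloor)/m$ converges to $B(s)$ uniformly on
$[0,t]$, almost surely.
\item The occupation measures of $S_n$ satisfy $\sup_e\|\La(e)/m\|_4\leq C$. For
every sequence of edges $e_n=(j_n,j_n')$ with $j_n/m\to z\in\R$, we have
$\|\La(e_n)/m-\frac12L_t^z(B)\|_2\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is Donsker's theorem for bridges \cite{Liggett}, whose proof we recall.
Fix $s<t$. By the Markov property and \eqref{eq:llt}, the law of $B_n$ on $[0,s]$
has density $\G_{t-s}(y-B_n(s))/\G_t(y-x)+o(1)$ relative to the free walk, with a
uniform error. Donsker's theorem then gives $B_n\to B$ in distribution on $[0,s]$.
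The same argument for the reversed walk gives tightness on $[t-s,t]$. Hence
$B_n\to B$ in distribution on $[0,t]$, and Skorokhod's theorem provides the
coupling.

(2) The count $\La(b,b')$ is the number of steps of $S'$ along $(b,b')$ plus the
number of steps of $S''$ along $(b',b)$. Moreover,
$m\P^{a_n}[S(\vt)=b_n]\to\G_t(y-x)>0$. So \eqref{eq:half} transfers parts (1) and
(2) of Lemma \ref{lem:occupation} to $S_n$, with different constants. This gives
the fourth moment bound.

Fix $\eps>0$, let $I_n:=\{j\in\Z:z\leq j/m<z+\eps\}$, and let $A_n$ be the average
of $\La(e)/m$ over the $3|I_n|$ edges that start in $I_n$. By the transferred
second moment bound,
\[\limsup_{n\to\infty}\|\La(e_n)/m-A_n\|_2\leq C\sqrt\eps.\]
On the other hand, $B$ spends no time at $z$ or $z+\eps$, so by (1), almost surely,
\[A_n=\frac{\vt}{3m|I_n|\,t}\int_0^t\one_{\{z\leq B_n(s)<z+\eps\}}\dd s
\longrightarrow\frac1{2\eps}\int_z^{z+\eps}L_t^{z'}(B)\dd z'.\]
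The right-hand side tends to $\frac12L_t^z(B)$ as $\eps\to0$. Therefore
$\La(e_n)/m\to\frac12L_t^z(B)$ in probability, and the fourth moment bound upgrades
this to convergence in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:kernel}-(1)}\label{sec:bound}

\subsection{Step 1: A Single Entry}

Let $\hat V_n(e):=V_n(e)\big(1-V_n(e)/2m^2\big)$. By Assumption \ref{as:potential},
$\hat V_n(e)\geq0$. Also, $\hat V_n(e)\geq V_n(e)/2$ whenever $V_n(e)\leq m^2$.

\begin{lemma}\label{lem:entry}
For every edge $e$ within $\{0,\ldots,n\}$ and every real $k\geq0$,
\[\E_Q\Big|1-\frac{Q_n(e)}{m^2}\Big|^k\leq
\exp\Big(\frac k{m^2}\big(-\hat V_n(e)+|\E_Q\xi_n(e)|+C\big)+C\psi(m^{-3/2}k)\Big).\]
\end{lemma}

\begin{proof}
Let $h(y):=(y^2-1)/2$ for $|y|\leq1$ and $h(y):=|y|-1$ for $|y|\geq1$; up to a
constant, this is Huber's loss function. Then $|y|\leq e^{h(y)}$, and both $h$ and
$h'$ are $1$-Lipschitz. Put
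\[y_0:=1-V_n(e)/m^2\in[-1,1],\qquad Y:=h\big(y_0-\xi_n(e)/m^2\big).\]
We have $h(y_0)=-\hat V_n(e)/m^2$. Taylor's formula and \eqref{eq:noise} give
\[\E_QY\leq h(y_0)+\frac{|\E_Q\xi_n(e)|}{m^2}+\frac{\E_Q[\xi_n(e)^2]}{2m^4}
\leq\frac{-\hat V_n(e)+|\E_Q\xi_n(e)|+C}{m^2}.\]
The left-hand side of the lemma is at most $\E_Qe^{kY}$. It therefore suffices to
show that the centered variable $Z:=m^{3/2}(Y-\E_QY)$ satisfies
$\E_Qe^{\la Z}\leq e^{C\psi(\la)}$ for $\la\geq0$.

Since $|Y-h(y_0)|\leq|\xi_n(e)|/m^2$, we have $\|Z\|_q\leq Cq^{2/3}$ for
$q\in\mathbb N$. Hence $\E_Q|Z|^{3q/2}\leq\|Z\|_{2q}^{3q/2}\leq C^qq!$, and so
$\E_Qe^{c|Z|^{3/2}}\leq2$ for some $c>0$. For $\la\leq1$, the claim now follows
from $e^{\la Z}\leq1+\la Z+\la^2Z^2e^{|Z|}$. For $\la\geq1$, it follows from
$\la|Z|\leq c|Z|^{3/2}+c^{-2}\la^3$.
\end{proof}

\subsection{Step 2: The Free Walk}

\begin{proposition}\label{prop:free}
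For each $p\geq1$ and $r>0$, we have
$\E_Q\E^a|F_n(S)|^p\leq C(1+\bar a/m)^{-r}$ for all $a\in\Z$.
\end{proposition}

\begin{proof}
The functional $F_n$ is invariant under $b\mapsto-1-b$ and vanishes if $\bar a>n$,
so we may assume that $0\leq a\leq n$. Let $\mu:=1$ if $a\leq n/2$, and
$\mu:=m^{1/2}$ otherwise. Since $\vt=o(n)$, it follows from \eqref{eq:noise} that
$|\E_Q\xi_n(e)|\leq C\mu$ for every entry that the walk can reach.

We first integrate out the noise along a fixed path with $\max\bar S\leq n$. Apply
H\"older's inequality to the three diagonals in \eqref{eq:F}, then independence
within each diagonal, and then Lemma \ref{lem:entry}. With
$\mathcal V:=m^{-2}\sum_ek(e)\hat V_n(e)\geq0$, we get
\begin{align*}
\E_Q|F_n(S)|^p
&\leq|w_n|^{pN}\prod_e\Big(\E_Q\Big|1-\frac{Q_n(e)}{m^2}\Big|^{3pk(e)}\Big)^{1/3}\\
&\leq e^{C\mu}\exp\Big(\frac{CN}m+C\sum_{b\in\Z}\psi\big(m^{-3/2}\La(b)\big)\Big)\,e^{-\mathcal V}.
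\end{align*}
Here we used $|w_n|\leq e^{C/m}$, $\sum_ek(e)\leq\vt\leq Cm^2$, and
$k(b,b')\leq\La(b)+\La(-1-b)$. As $N\leq\La(0)+\La(-1)$, parts (1) and (3) of Lemma
\ref{lem:occupation} show that the middle factor has bounded second moment. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cs}
\E_Q\E^a|F_n(S)|^p\leq Ce^{C\mu}\,\E^a\big[e^{-2\mathcal V};\,\max\bar S\leq n\big]^{1/2}.
\end{equation}

Next, suppose that $v\geq0$ and a diagonal $E$ satisfy $v\leq V_n^E(b)\leq m^2$ for
all $b\geq a/2$. Let $J$ count the increments of $S$ equal to $0$, $1$, or $-1$,
according as $E=D$, $U$, or $L$. On the event $\{a/2\leq\min S\leq\max S\leq n\}$,
we have $2\mathcal V\geq vJ/m^2$. Since $J$ is binomial and $v\leq m^2$,
\[\E^ae^{-vJ/m^2}=\Big(1-\tfrac13\big(1-e^{-v/m^2}\big)\Big)^\vt\leq e^{-v\vt/6m^2}.\]
Also, $\P^a[\min S<a/2]\leq e^{-a^2/8\vt}$. Thus \eqref{eq:cs} yields
\begin{equation}\label{eq:decay}
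\E_Q\E^a|F_n(S)|^p\leq Ce^{C\mu}\big(e^{-cv}+e^{-c(a/m)^2}\big),
\end{equation}
with constants that do not depend on $v$.

If $a\leq n/2$, then $\mu=1$, and \eqref{eq:log} allows
$v=\big(\rho\log(1+a/2m)-c_\rho\big)_+$. Taking $\rho=r/c$ proves the claim. If
$a>n/2$, then \eqref{eq:poly} allows $v=\kappa(n/4m)^\alpha$. In this case both
$v\asymp n^{\alpha(1-\mathfrak d)}$ and $(a/m)^2\asymp n^{2(1-\mathfrak d)}$ exceed
$\mu\asymp n^{\mathfrak d/2}$ by a power of $n$. So \eqref{eq:decay} is smaller
than every negative power of $n$, and the claim holds again.
\end{proof}

\subsection{Step 3: The Kernel}

We have $F_n(S)=F_n'(S')F_n''(S'')$. Here $F_n'$ is the functional \eqref{eq:F} for
$\vt_1$ steps, and $F_n''$ is the one for $\vt_2$ steps with $Q_n$ replaced by its
transpose. The transpose satisfies the same assumptions, so Proposition
\ref{prop:free} applies to both. The Cauchy-Schwarz inequality and \eqref{eq:half}
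give, for all $p\geq1$ and $r>0$,
\begin{equation}\label{eq:bridgebound}
\begin{split}
m\,\E_Q\E^a\big[|F_n(S)|^p;\,S(\vt)=b\big]
&\leq C\big(\E_Q\E^a|F_n'|^{2p}\big)^{1/2}\big(\E_Q\E^b|F_n''|^{2p}\big)^{1/2}\\
&\leq C(1+\bar a/m)^{-r}(1+\bar b/m)^{-r}.
\end{split}
\end{equation}
By H\"older's inequality and the bound $m\P^a[S(\vt)=b]\leq C$,
\[\big|m\E^a[F_n(S);\,S(\vt)=b]\big|^p\leq Cm\,\E^a\big[|F_n(S)|^p;\,S(\vt)=b\big].\]
Theorem \ref{thm:kernel}-(1) follows from Lemma \ref{lem:paths} and
\eqref{eq:bridgebound} with $r=2p$.\qed

\section{Proof of Theorem \ref{thm:kernel}-(2)}\label{sec:limit}

\subsection{Step 1: Convergence Along Fixed Paths}

\begin{lemma}\label{lem:fixed}
For each $E\in\{D,U,L\}$, let $k_n^E(b)$, $b\geq0$, be deterministic nonnegative
integers. Suppose that the functions $\varphi_n^E(z):=k_n^E(\lfloor mz\rfloor)/m$
vanish outside a fixed interval $[0,R]$, and that all three converge in $L^2[0,R]$
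to the same continuous function $\varphi$. Then
\[\prod_E\prod_b\Big(1-\frac{E_n(b)}{m^2}\Big)^{k_n^E(b)}\longrightarrow
e^{-2\langle\varphi,Q'\rangle}\qquad\text{in probability.}\]
\end{lemma}

\begin{proof}
The variables $\xi_n^E(b)/m$ are the jumps of $W_n^E$. By \eqref{eq:coupling} and
Assumption \ref{as:potential}, we therefore have $\max_{b\leq Rm}|E_n(b)|=o(m)$
almost surely. Also, $\sum_bk_n^E(b)=m^2\int\varphi_n^E=O(m^2)$. Since
$\log(1-y)=-y+O(y^2)$ near zero, the product is almost surely equal to
\[\exp\Big(-\sum_EI_n^E(\varphi_n^E)+o(1)\Big),\qquad\text{where}\quad
I_n^E(f):=\int_0^Rf(z)\,E_n(\lfloor mz\rfloor)\dd z.\]

The means of the $E_n(b)$ with $b\leq Rm$ are bounded, so
$|\E_QI_n^E(f)|\leq C\|f\|_{L^2}$. By independence, \eqref{eq:noise}, and the
Cauchy-Schwarz inequality,
\[\operatorname{Var}I_n^E(f)\leq Cm\sum_b\Big(\int_{b/m}^{(b+1)/m}f\dd z\Big)^2
\leq C\|f\|_{L^2}^2.\]
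Thus $\|I_n^E(f)\|_2\leq C\|f\|_{L^2}$, and the Wiener isometry gives the same
bound for $\langle f,Q'\rangle$.

If $f$ is a step function on $[0,R]$, then $\sum_EI_n^E(f)\to2\langle f,Q'\rangle$
almost surely, by \eqref{eq:coupling} and Assumption \ref{as:potential}. Replacing
$\varphi_n^E$ and $\varphi$ by $f$ changes
$\sum_EI_n^E(\varphi_n^E)-2\langle\varphi,Q'\rangle$ by a variable of $L^2$ norm at
most $C\|\varphi-f\|_{L^2}+o(1)$. Since $\|\varphi-f\|_{L^2}$ can be made
arbitrarily small, $\sum_EI_n^E(\varphi_n^E)\to2\langle\varphi,Q'\rangle$ in
probability.
\end{proof}

\subsection{Step 2: Convergence of the Weight}

Fix $x,y>0$. Let $a_n:=\lfloor mx\rfloor$, and let $b_n$ be either
$\lfloor my\rfloor$ or $-1-\lfloor my\rfloor$, so that $b_n/m\to\pm y$. Take the
bridges $S_n$ and $B$ of Proposition \ref{prop:bridge} for these endpoints,
independent of the matrices and of the $W^E$. We claim that
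\begin{equation}\label{eq:weight}
F_n(S_n)\to\Phi(B)\qquad\text{in probability.}
\end{equation}

Let $k_n^D(b)$, $k_n^U(b)$, and $k_n^L(b)$ be the counts $k(b,b)$, $k(b,b+1)$, and
$k(b+1,b)$ of \eqref{eq:k} for the path $S_n$. Define $\varphi_n^E$ as in Lemma
\ref{lem:fixed}. Proposition \ref{prop:bridge}-(2) gives, in mean square and for
each $z\geq0$,
\[\frac Nm\to L_t^0(B),\qquad
\varphi_n^E(z)\to\varphi(z):=\tfrac12L_t^z(B)+\tfrac12L_t^{-z}(B)=\tfrac12L_t^z(|B|).\]
It also bounds the second moments of $\varphi_n^E(z)$, and hence of $\varphi(z)$,
uniformly in $z$. By dominated convergence,
$\E\int_0^R(\varphi_n^E-\varphi)^2\dd z\to0$ for every $R$.

It suffices to prove \eqref{eq:weight} along a further subsequence of any given
subsequence. We may therefore assume that, almost surely, $N/m\to L_t^0(B)$ and
$\varphi_n^E\to\varphi$ in $L^2[0,R]$ for all $R\in\mathbb N$. Fix a realization of
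the paths for which these limits and Proposition \ref{prop:bridge}-(1) hold, and
for which $\min B\neq0$. The last condition holds almost surely because the minimum
of a Brownian bridge has no atoms. We examine the three factors in \eqref{eq:F}.
\begin{enumerate}
\item Since $\max|S_n|=O(m)=o(n)$, the indicator is eventually one. Moreover,
$\varphi$ and all the $\varphi_n^E$ are supported in a common interval $[0,R]$.
\item In the Robin case, $w_n^N=\exp\big(-(w+o(1))N/m\big)\to e^{-wL_t^0(B)}$. In
the Dirichlet case, $w_n^N=\one_{\{\min S_n\geq0\}}\to\one_{\{\min B>0\}}$. In both
cases the limit is $\chi(B)$.
\item By Lemma \ref{lem:fixed}, the product over $e$ converges in probability to
$e^{-\langle L_t(|B|),Q'\rangle}$.
\end{enumerate}
So \eqref{eq:weight} holds conditionally on almost every realization of the paths,
and hence unconditionally.

\subsection{Step 3: Convergence in $L^p$}

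By \eqref{eq:llt}, $m\P^{a_n}[S(\vt)=b_n]\to\G_t(x\mp y)>0$. Thus
\eqref{eq:bridgebound} shows that $F_n(S_n)$ is bounded in $L^{2p}$, and so
\eqref{eq:weight} holds in $L^p$. Integrating out the paths is a contraction in
$L^p$. Therefore
\[m\E^{a_n}\big[F_n(S);\,S(\vt)=b_n\big]\longrightarrow
\G_t(x\mp y)\,\E_t^{x,\pm y}[\Phi(B)]\qquad\text{in }L^p.\]
Adding the two choices of $b_n$ and using Lemma \ref{lem:paths} proves Theorem
\ref{thm:kernel}-(2).\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Step 1: The Trace Formula}

The formula for $\Tr K(t)$ is known \cite{GL2}, but it also follows directly from
Theorem \ref{thm:kernel}. By that theorem, $K(t;x,y)$ obeys the same $L^p$ bound as
$K_n(t;x,y)$. In particular, $K(t/2)$ is almost surely Hilbert-Schmidt. Write the
identity $M_n^\vt=M_n^{\vt_1}M_n^{\vt_2}$ in terms of kernels, and pass to the
limit in $L^1$ using Theorem \ref{thm:kernel} with $p=2$ and dominated convergence.
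For each $x,y>0$, we obtain
\[K(t;x,y)=\int_0^\infty K(t/2;x,z)K(t/2;z,y)\dd z\qquad\text{almost surely.}\]
By Fubini's theorem, $K(t)=K(t/2)^2$ almost surely. Hence $K(t)$ is trace class,
and the same identity with $y=x$ gives
\[\Tr K(t)=\iint_{\R_+^2}K(t/2;x,z)K(t/2;z,x)\dd z\dd x=\int_0^\infty K(t;x,x)\dd x.\]

\subsection{Step 2: Convergence in Distribution and in Moments}

Let $\delta_n(x,y):=\|K_n(t;x,y)-K(t;x,y)\|_p$. By \eqref{eq:functionals}, Step 1,
and Minkowski's inequality,
\begin{align*}
\big\|\langle f,K_n(t)g\rangle-\langle f,K(t)g\rangle\big\|_p
&\leq\|f\|_\infty\|g\|_\infty\iint_{\R_+^2}\delta_n(x,y)\dd x\dd y,\\
\big\|\Tr K_n(t)-\Tr K(t)\big\|_p&\leq\int_0^\infty\delta_n(x,x)\dd x.
\end{align*}
Both bounds tend to zero by Theorem \ref{thm:kernel} and dominated convergence.
Thus every coordinate in Theorem \ref{thm:main} converges in every $L^p$, on one
probability space. This implies convergence in joint distribution and, by
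H\"older's inequality, convergence of all mixed moments.\qed

\end{document}
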